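# Level zero Rankin–Selberg gamma factors by reduction modulo 𝔭

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye proved that the Rankin–Selberg gamma factor of two level zero supercuspidal representations of $GL_n(F)$ and $GL_m(F)$ equals the gamma factor of the underlying cuspidal representations over the residue field, unless these are contragredient to each other. We give a short proof that treats $n>m$ and $n=m$ together. For suitable test data, the local functional equation is the finite functional equation, term by term. We use only the facts needed to define the local gamma factor. The finite functional equation is a consequence of the proof.

## 1. Introduction

Let $F$ be a non-archimedean local field, with ring of integers $\mathfrak o$, maximal ideal $\mathfrak p$ and residue field $\mathfrak f$ of order $q$. A bar denotes reduction modulo $\mathfrak p$. Fix a character $\psi$ of $F$ that is trivial on $\mathfrak p$ but not on $\mathfrak o$. It descends to a character $\psi$ of $\mathfrak f$. Put $G_n=GL_n$ and $K_n=G_n(\mathfrak o)$. Let $U_n$ be the upper unitriangular subgroup, with the character $\psi(u)=\psi(\sum_i u_{i,i+1})$.

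Let $\sigma$ be an irreducible cuspidal complex representation of $G_n(\mathfrak f)$. A *level zero representation coming from $\sigma$* is a compactly induced representation
$$\pi=\operatorname{ind}_{F^\times K_n}^{G_n(F)}\Lambda ,$$
where $\Lambda|_{K_n}$ is the inflation of $\sigma$. Gamma factors are normalized as in [Ye] and are defined in §2.

**Theorem** ([Ye, Theorem 1.1]). *Let $n\ge m\ge1$. Let $\pi$ and $\pi'$ be level zero representations of $G_n(F)$ and $G_m(F)$ coming from $\sigma$ and $\sigma'$. If $n=m$, assume that $\sigma'$ is not isomorphic to the contragredient $\tilde\sigma$. Then*
$$\gamma(s,\pi\times\pi',\psi)=\gamma(\sigma\times\sigma',\psi).$$

### Earlier proofs

Ye [Ye] proves the theorem for $F$ of characteristic zero, with separate arguments for $n>m$ and $n=m$. He evaluates the zeta integrals on the Whittaker functions that Paskunas and Stevens [PS] construct from simple types, and expresses both gamma factors through Bessel functions. For $n=m$ the dual integral contains an infinite series over the centre. He shows that its coefficient vanishes by a computation with characters.

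Nien and Zhang [NZ, Theorem 3.11] treat unitarizable representations with $n>m$. Theirs is the shortest earlier argument I know for that case. It relies on the theory of [PS], on Gelfand's character formula for Bessel functions [Ge], and on Roditty's finite functional equation [Ro]. The reduction of the domain of integration to integral points is stated there without the computation.

Both papers test the functional equation on Whittaker functions supported on $F^\times U_n(F)K_n$, and so do we. We also use the lifts of arbitrary Whittaker and Schwartz functions from the residue field, which appear in the work of Ye and Zelingher on the exterior square [YZ, §3]. Jo [Jo, §2] uses the same lift of Schwartz functions in his account of the case $n=m$.

### What is new

The contribution is a simpler proof, which differs from the earlier ones in three ways.

1. **One computation covers every case.** All four zeta integrals, on both sides of the functional equation and for both $n>m$ and $n=m$, are instances of one integral. A single block matrix product turns it into a finite sum (Lemma 2).

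2. **No infinite series occurs.** For $n=m$ we use a test function with $\phi(0)=\hat\phi(0)=0$, as Tate [Ta] does for a ramified character. Both integrals then have compact support. Schur's lemma shows that nothing is lost by this choice, and this is the only use of the hypothesis $\sigma'\not\cong\tilde\sigma$.

3. **Neither gamma factor is computed.** We show that the local factor satisfies the equation defining the finite one. We therefore do not need the results of [PS], the character formula for Bessel functions, or the multiplicity one theorems behind the finite functional equation.

The proof works in every characteristic and needs no unitarity assumption.

## 2. Definitions

We quote three standard facts. All three are needed to state the theorem.

* Level zero representations are irreducible and supercuspidal [BK].
* An irreducible (super)cuspidal representation $\tau$ of $G_n(F)$ or $G_n(\mathfrak f)$ is isomorphic to exactly one subrepresentation $\mathcal W(\tau,\psi)$ of $\operatorname{Ind}_{U_n}^{G_n}\psi$, its Whittaker model [GK, Ge].
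* The local functional equation, stated as (1) below, holds [JPSS, Theorem 2.7].

The following notation applies over both $F$ and $\mathfrak f$.

**The zeta integral.** A *triple* $D=(W,W',\phi)$ consists of a Schwartz function $\phi$ on row vectors of length $n$ and smooth functions $W$ on $G_n$ and $W'$ on $G_m$. We require $W$ and $W'$ to transform on the left under $U_n$ and $U_m$ by $\psi$ and $\psi^{-1}$ respectively, or by $\psi^{-1}$ and $\psi$.

Put $r=\max(n-m-1,0)$ and $e_n=(0,\dots,0,1)$. For $j\in\{0,r\}$, let $Y_j$ be the space of $(n-m)\times m$ matrices that vanish outside their first $j$ rows. Over $F$, define
$$Z_j(s;D)=\int_{U_m\backslash G_m}\int_{Y_j}W(g)\,W'(h)\,\phi(e_ng)\,|\det h|^{s-\frac{n-m}2}\,dy\,dh,\qquad g=\begin{pmatrix}h&0\\ y&I_{n-m}\end{pmatrix}.$$
Over $\mathfrak f$, define $Z_j(D)$ by the same formula, with sums in place of integrals and without the power of $|\det h|$.

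These are the usual Rankin–Selberg integrals and sums. If $n=m$, there is no $y$ and $g=h$. If $n>m$, then $e_ng=e_n$, so $\phi$ only contributes the constant factor $\phi(e_n)$.

**Measures.** As in [Ye], $\mathfrak p$ has volume $1$, and $F^n$ and $Y_j(F)$ carry the product measures. The invariant measure on $U_m(F)\backslash G_m(F)$ appears on both sides of (1), so we may scale it freely. We scale it so that the fibres of
$$U_m(\mathfrak o)\backslash K_m\longrightarrow U_m(\mathfrak f)\backslash G_m(\mathfrak f),$$
which $K_m$ permutes transitively, have volume $1$.

**Duality.** Let $w_n$ be the antidiagonal permutation matrix. Put $w_{n,m}=\operatorname{diag}(I_m,w_{n-m})$ and $g^*={}^tg^{-1}$. The dual of $D$ is the triple $D^\vee=(W^\vee,W'^\vee,\phi^\vee)$ given by
$$W^\vee(g)=W(w_ng^*w_{n,m}),\qquad W'^\vee(h)=W'(w_mh^*),\qquad \phi^\vee=\begin{cases}\phi&\text{if }n>m,\\ \hat\phi&\text{if }n=m.\end{cases}$$
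Here $\hat\phi(x)=\int\phi(v)\psi(x\,{}^tv)\,dv$ over $F$. Over $\mathfrak f$ the integral is replaced by a sum.

**Gamma factors.** The local gamma factor is the rational function of $q^{-s}$ such that, after meromorphic continuation,
$$Z_r(1-s;D^\vee)=\gamma(s,\pi\times\pi',\psi)\,Z_0(s;D)\tag{1}$$
for all triples with $W\in\mathcal W(\pi,\psi)$ and $W'\in\mathcal W(\pi',\psi^{-1})$.

The finite gamma factor is the unique number such that
$$Z_r(D^\vee)=\gamma(\sigma\times\sigma',\psi)\,Z_0(D)\tag{2}$$
for all triples with $W\in\mathcal W(\sigma,\psi)$, $W'\in\mathcal W(\sigma',\psi^{-1})$ and $\phi(0)=0$. We do not assume that such a number exists or is unique.

*Comparison with the notation of [Ye].* Ye writes the left side of (2) in the variables $h_1=w_mh^*$ and $y_1=-h_1\,{}^ty\,w_{n-m}$, in which
$$w_ng^*w_{n,m}=\begin{pmatrix}0&I_{n-m}\\ h_1&y_1\end{pmatrix}.$$
If $n>m$, then $y_1$ runs over the matrices with first column zero. If $n=m$, then $e_nh=(1,0,\dots,0)\,h_1^*$. Thus (1) and (2) are exactly the definitions in [Ye, §2.2].

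## 3. Proof of the theorem

Put $\Omega_n=F^\times U_n(F)K_n$. We use the word *lift* as follows.

* A function $\mathbf W$ on $G_n(F)$ lifts a function $W$ on $G_n(\mathfrak f)$ if it vanishes outside $\Omega_n$ and $\mathbf W(k)=W(\bar k)$ for $k\in K_n$.
* A function $\Phi$ on $F^n$ lifts a function $\phi$ on $\mathfrak f^n$ if it vanishes outside $\mathfrak o^n$ and $\Phi(x)=\phi(\bar x)$ for $x\in\mathfrak o^n$.
* A triple $\mathbf D=(\mathbf W,\mathbf W',\Phi)$ over $F$ lifts a triple $D=(W,W',\phi)$ over $\mathfrak f$ if each entry does.

**Lemma 1.** *(a) Every $W\in\mathcal W(\sigma,\psi)$ has a lift in $\mathcal W(\pi,\psi)$. The same holds for $\sigma'$, $\pi'$ and $\psi^{-1}$.*

*(b) If $\mathbf D$ lifts $D$, then $\mathbf D^\vee$ lifts $D^\vee$.*

*Proof.* (a) Realize $\Lambda$ on $\mathcal W(\sigma,\psi)$. Then $K_n$ acts by right translation and $F^\times$ acts by a character $\omega$. Define $\mathbf W$ to be zero outside $\Omega_n$, and
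$$\mathbf W(zuk)=\omega(z)\psi(u)W(\bar k)\qquad(z\in F^\times,\ u\in U_n(F),\ k\in K_n).$$
This is well defined: if $zu\in K_n$, then $z\in\mathfrak o^\times$ and $u\in U_n(\mathfrak o)$, so $W(\bar z\bar u\bar k)=\omega(z)\psi(u)W(\bar k)$.

The map $W\mapsto\mathbf W$ is a nonzero $F^\times K_n$-homomorphism $\Lambda\to\operatorname{Ind}_{U_n(F)}^{G_n(F)}\psi$. By Frobenius reciprocity it extends to a $G_n(F)$-homomorphism on $\pi=\operatorname{ind}\Lambda$. Since $\pi$ is irreducible, the image of the extension is $\mathcal W(\pi,\psi)$.

(b) We have $w_n(zuk)^*=z^{-1}(w_nu^*w_n)(w_nk^*)$. Hence the involution $g\mapsto w_ng^*$ preserves $\Omega_n$ and $K_n$, and it commutes with reduction. The same is true of right multiplication by $w_{n,m}$. This proves the claim for the two Whittaker functions.

For the Fourier transform, split $\mathfrak o^n$ into cosets of $\mathfrak p^n$, with representatives $a$:
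$$\hat\Phi(x)=\sum_{a}\phi(\bar a)\psi(x\,{}^ta)\int_{\mathfrak p^n}\psi(x\,{}^tv)\,dv .$$
The last integral is $1$ if $x\in\mathfrak o^n$ and $0$ otherwise. So $\hat\Phi$ lifts $\hat\phi$. ∎

**Lemma 2.** *If $\mathbf D$ lifts $D=(W,W',\phi)$ and $\phi(0)=0$, then $Z_j(s;\mathbf D)=Z_j(D)$ for all $s$.*

*Proof.* Suppose the integrand is nonzero at $(h,y)$. Since $\mathbf W(g)\ne0$, we have $ug=zk$ for some $u\in U_n(F)$, $z\in F^\times$ and $k\in K_n$. Comparing last rows gives $e_ng=z\,e_nk$. The vector $e_nk$ lies in $\mathfrak o^n\smallsetminus\mathfrak p^n$. So does $e_ng$, because $\Phi(e_ng)\neq0$ and $\phi(0)=0$. Hence $z$ is a unit, and
$$ug=\begin{pmatrix}a&b\\0&d\end{pmatrix}\begin{pmatrix}h&0\\y&I\end{pmatrix}=\begin{pmatrix}ah+by&b\\ dy&d\end{pmatrix}\in K_n ,$$
with $a$ and $d$ unitriangular. (If $n=m$, only the block $ah$ is present.)

The right-hand blocks show that $b$ and $d$ are integral, and hence so is $d^{-1}$. The left-hand blocks then show that $y$ and $ah$ are integral. Since $\det(ah)=\det(ug)$ is a unit, $ah\in K_m$.

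The integral is therefore taken over the compact set $(U_m(\mathfrak o)\backslash K_m)\times Y_j(\mathfrak o)$. On this set $g\in K_n$ and $|\det h|=1$, so the integrand at $(h,y)$ equals the summand of $Z_j(D)$ at $(\bar h,\bar y)$. Each fibre of $(h,y)\mapsto(\bar h,\bar y)$ has volume $1$, which proves the lemma. ∎

**Proof of the theorem.** Let $D=(W,W',\phi)$, where $W\in\mathcal W(\sigma,\psi)$, $W'\in\mathcal W(\sigma',\psi^{-1})$ and $\phi(0)=0$. We claim that
$$Z_r(D^\vee)=\gamma(s,\pi\times\pi',\psi)\,Z_0(D).\tag{3}$$

We may assume that $\phi^\vee(0)=0$ as well. For $n>m$ this is automatic. For $n=m$, let $\eta$ be the characteristic function of $\mathfrak f^n\smallsetminus\{0\}$. On nonzero vectors $\eta=1$ and $\hat\eta=-1$. So for $\phi=\eta$, both sides of (3) are multiples of
$$\sum_{h\in U_n(\mathfrak f)\backslash G_n(\mathfrak f)}W(h)W'(h).$$
(On the left, substitute $h\mapsto w_nh^*$.) This sum is an invariant bilinear pairing between $\sigma$ and $\sigma'$. It vanishes by Schur's lemma, since $\sigma'\not\cong\tilde\sigma$. Subtracting a multiple of $\eta$ from $\phi$ therefore changes neither side of (3), and it keeps $\phi(0)=0$. As $\hat\eta(0)=q^n-1\ne0$, we can arrange that $\hat\phi(0)=0$.

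Now choose a lift $\mathbf D$ of $D$ by Lemma 1(a). By Lemma 1(b), $\mathbf D^\vee$ lifts $D^\vee$. Lemma 2 gives
$$Z_0(s;\mathbf D)=Z_0(D),\qquad Z_r(1-s;\mathbf D^\vee)=Z_r(D^\vee).$$
So the local functional equation (1) for $\mathbf D$ is exactly (3).

Thus $\gamma(s,\pi\times\pi',\psi)$ satisfies the equation (2) that defines $\gamma(\sigma\times\sigma',\psi)$. Since $Z_0(D)\neq0$ for some $D$ (see §4), it is constant in $s$ and is the only solution of (2). ∎

## 4. The finite sum is not identically zero

The definition of $\gamma(\sigma\times\sigma',\psi)$ presupposes that $Z_0(D)\ne0$ for some $D$. For completeness we include the standard verification, which goes back to [Ge].

Work over $\mathfrak f$, and embed $G_t$ in $G_n$ as the upper left block. Choose $W$ and $W'$ in the two Whittaker models with $W(1)=W'(1)=1$. Replace $W(g)$ by the average of $\psi(u)^{-1}W(gu)$ over $u\in U_n$. We still have $W(1)=1$, and now also $W(gu)=\psi(u)W(g)$ for $u\in U_n$.

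We claim that if $0\le t<n$, $h\in G_t$ and $W(h)\ne0$, then $h\in U_t$. This is trivial for $t=0$. For $t\geq1$ and a column $v\in\mathfrak f^t$, put
$$u(v)=\begin{pmatrix}I_t&v\\0&1\end{pmatrix}\in U_{t+1}.$$
Applying $W$ to the identity $h\,u(v)=u(hv)\,h$ gives $\psi(e_tv)=\psi(e_thv)$ for all $v$. Hence $e_th=e_t$, that is, $h\in U_tG_{t-1}$. The claim follows by induction.

Let $\phi$ be the characteristic function of $\{e_n\}$. Every coset contributing to $Z_0(W,W',\phi)$ has a representative in $G_{n-1}$. This is clear if $m<n$, and it follows from $e_nh=e_n$ if $m=n$. By the claim, only the identity coset contributes, so $Z_0(W,W',\phi)=1$. ∎

**Remark on normalization.** The factor $\gamma^{\mathrm{JPSS}}$ of [JPSS] is defined with the self-dual measure, which gives $\mathfrak p$ volume $q^{-1/2}$. Its functional equation also carries the sign $\omega_{\pi'}(-1)^{n-1}$, where $\omega_{\pi'}$ is the central character of $\pi'$. In that normalization the theorem reads
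$$\gamma^{\mathrm{JPSS}}(s,\pi\times\pi',\psi)=\omega_{\pi'}(-1)^{n-1}\,q^{-N/2}\,\gamma(\sigma\times\sigma',\psi),$$
where $N=m(n-m-1)$ if $n>m$, and $N=n$ if $n=m$.
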